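\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{On CR 3-manifolds and selfdual Einstein connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of Biquard's theorem that a real
  analytic strictly pseudoconvex CR 3-manifold is the conformal
  infinity of a unique germ of selfdual Einstein metric. The metric
  comes from a first order evolution equation for an $SO_3$
  connection, which we solve by a power series.
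\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of LeBrun \cite{LeB82}, every real analytic conformal
3-manifold bounds, at infinity, a unique germ of selfdual Einstein
metric. Biquard \cite{Biq07} obtained the corresponding result for CR
manifolds, where the model is the complex hyperbolic plane. This note
gives an elementary proof of Biquard's theorem.

Let $X^3$ be a strictly pseudoconvex CR manifold, with contact
distribution $H=\ker\eta$ and complex structure $J$, so that
$\gamma=d\eta(\cdot,J\cdot)$ is a metric on $H$. Locally we choose a
coframe $(\theta^1,\theta^2,\theta^3)$ with
\begin{equation}\label{eq:coframe}
  \theta^1=\eta,\qquad d\eta=-\theta^2\wedge\theta^3,\qquad
  \gamma=(\theta^2)^2+(\theta^3)^2 ;
\end{equation}
the last formula also extends $\gamma$ to $TX$. On $X\times(0,\infty)$,
with second coordinate $x$, put
$$ t=-\log x,\qquad E^1=\frac{\theta^1}{x},\qquad
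   E^2=\frac{\theta^2}{\sqrt x},\qquad E^3=\frac{\theta^3}{\sqrt x}. $$
The coframe $(dt,E^1,E^2,E^3)$ is orthonormal for the metric
\begin{equation}\label{eq:g0}
  g_0=\frac{dx^2+\eta^2}{x^2}+\frac{\gamma}{x}.
\end{equation}
We use the orientation $dt\wedge\eta\wedge d\eta$. If $X$ is the
Heisenberg group, $g_0$ is the complex hyperbolic metric and this is
its complex orientation.

Write $f=\cO(x^\mu)$ if $f$ and all its iterated derivatives along
$\partial_t$ and along vector fields of $X$ are $O(x^\mu)$, locally
uniformly on $X$. We say that $X$ is the \emph{conformal infinity} of
a metric $g$, and write $g\sim g_0$, if in some collar of $X$ the
components of $g-g_0$ in the coframe $(dt,E^j)$ are $\cO(x^\delta)$
for some $\delta>0$. The choice of $\eta$ does not matter, since
replacing $(\eta,x)$ by $(f\eta,fx)$, for a function $f>0$ on $X$,
changes $g_0$ by $\cO(x^{1/2})$. The sense of $\sim$ is left implicit
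in \cite{Biq07}. Ours covers metrics whose components are smooth in
$\sqrt x$, and more generally polyhomogeneous ones. (For Einstein
metrics, local polyhomogeneity in suitable coordinates already follows
from a weighted H\"older bound on $g-g_0$, see
\cite[Th\'eor\`eme~1]{BH14}; we shall not use this.)

\begin{theo}[Biquard]\label{th:main}
  A real analytic strictly pseudoconvex CR 3-manifold $X$ is the
  conformal infinity of a selfdual Einstein metric defined near $X$,
  of the form
  \begin{equation}\label{eq:g}
    g=\frac{dx^2+\eta^2}{x^2}+\frac{\gamma_x}{x},
  \end{equation}
  where the symmetric tensors $\gamma_x$ on $X$ are real analytic on a
  neighborhood of $X\times\{0\}$ in $X\times\mathbb R$, and
  $\gamma_0|_H=\gamma$.

  The germ of $g$ is unique: any selfdual Einstein metric with
  conformal infinity $X$, analytic at the boundary or not, is
  isometric to $g$ near $X$, by a diffeomorphism which extends
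  continuously by the identity of $X$.
\end{theo}

Here $\eta$ is any real analytic contact form with $\gamma>0$. (One
exists: take the one of unit length for an analytic Riemannian metric
on $X$, provided by the embedding theorem of \cite{Gra58}.) As in
\cite{Biq07}, the metric continues to the other side of $X$.

\begin{coro}\label{cor:22}
  For small $x<0$, formula \eqref{eq:g} defines a selfdual Einstein
  metric of signature $(2,2)$.
\end{coro}

There are two earlier approaches. Biquard glues a twistor space from
two spaces of leaves, smooths its nodal rational curves, determines
their normal bundles, and follows the inverse twistor transform up to
the singular curves. Marugame \cite{Mar19}, in analogy with
\cite[Chapter~5]{FG12}, solves the second order Einstein system
formally with the Tanaka--Webster calculus and the Bianchi identities.
He fixes the undetermined coefficients by conditions on $W^-$, shows
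that $W^-$ then vanishes to all orders, and obtains convergence from
the singular Cauchy theory of Baouendi and Goulaouic \cite{BG76}. This
gives uniqueness up to terms vanishing to infinite order.

We take as unknown the connection on the bundle of antiselfdual forms.
The two conditions, Einstein and selfdual, then become one first order
evolution equation for a $3\times3$ matrix, with no constraint to
propagate. The proof rests on a single computation
(Lemma~\ref{lem:N}): at infinity, the linearized equation has
exponents $0$, $\frac12$ and $1$, hence no decaying solution. So there
is neither an obstruction nor a free coefficient in the power series,
and convergence follows from the ordinary Cauchy--Kovalevskaya theorem.

The description of selfdual Einstein metrics by connections is not
new. It goes back to Pleba\'nski, to Ashtekar and Renteln for the
evolution form, and to \cite{Sam88,CJD90}; see the accounts in
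\cite{Tor91,Fin11}. Formal expansions of connections at a real
hyperbolic infinity are studied in \cite{FHKS16}. Our contribution is
to solve this equation from a CR infinity. The remaining tools are
known ones, and we include the arguments: majorants for a Fuchsian
equation, geodesic coordinates at infinity (compare \cite{GS08}), and
unique continuation by coupling an elliptic inequality with a
transport inequality, an idea taken from \cite{Biq08,Kot10} and
applied to complex hyperbolic ends in \cite{BH14}.

The equation is derived in section~\ref{sec:evol}, linearized in
section~\ref{sec:lin} and solved in section~\ref{sec:constr}, which
proves existence. Section~\ref{sec:geod} shows that two solutions
agree to infinite order, and this settles uniqueness among metrics
analytic up to the boundary. Section~\ref{sec:uc} is needed only to
remove that assumption.

\section{The evolution equation}\label{sec:evol}

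A dot denotes $\partial_t$, and $d_X$ is the exterior derivative along
$X$. In the formulas of this section, $(i,j,k)$ runs over the cyclic
permutations of $(1,2,3)$.

Consider a metric $g=dt^2+\sum(e^i)^2$, where $(e^i)$ is a coframe of
$X$ depending on $t$, with the orientation $-dt\wedge e^1\wedge
e^2\wedge e^3$. The forms
$$ \Sigma^i=dt\wedge e^i+e^j\wedge e^k $$
are a frame of the bundle $\Lambda^-$ of antiselfdual forms. In this
frame, the Levi-Civita connection of $\Lambda^-$ is given by three
1-forms $A^i$ satisfying
\begin{equation}\label{eq:torsion}
  d\Sigma^i+A^j\wedge\Sigma^k-A^k\wedge\Sigma^j=0 .
\end{equation}
This equation determines them. Indeed, the difference $B$ of two
solutions satisfies $J_kB^j=J_jB^k$, where the $J_i$ are the
anticommuting almost complex structures defined by the $\Sigma^i$.
Multiplying by $J_jJ_k$ shows that the three forms $J_iB^i$ are
pairwise opposite, so $B=0$.

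The curvature $F^i=dA^i+A^j\wedge A^k$ is the image of $-\Sigma^i$
under the curvature operator of $g$. On $\Lambda^-$ this operator has
the components $W^-+\frac s{12}$ and the trace free Ricci tensor, where
$s$ is the scalar curvature \cite{AHS78}. Thus $g$ is selfdual and
Einstein with $s=-6$ if and only if
\begin{equation}\label{eq:F}
  F^i=\tfrac12\Sigma^i .
\end{equation}

\begin{lemm}\label{lem:evol}
  Let $A^1,A^2,A^3$ be 1-forms on $X$, depending on $t$, such that
  \begin{equation}\label{eq:evol}
    d_XA^i+A^j\wedge A^k=2\,\dot A^j\wedge\dot A^k
  \end{equation}
  and such that $e^i=2\dot A^i$ is a coframe. Then
  $g=dt^2+\sum(e^i)^2$ is selfdual and Einstein, with $s=-6$.

  Conversely, if $g=dt^2+\sum(e^i)^2$ is such a metric and the $e^i$
  are parallel along $\partial_t$, then the connection forms $A^i$
  have no $dt$ component, solve \eqref{eq:evol}, and $e^i=2\dot A^i$.
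\end{lemm}
\begin{proof}
  For forms $A^i$ with no $dt$ component,
  $$ F^i=dt\wedge\dot A^i+d_XA^i+A^j\wedge A^k , $$
  so \eqref{eq:F} is equivalent to $e^i=2\dot A^i$ together with
  \eqref{eq:evol}. In the first statement, \eqref{eq:F} therefore
  holds, and the Bianchi identity $dF^i+A^j\wedge F^k-A^k\wedge F^j=0$
  becomes \eqref{eq:torsion}. Hence $A$ is the Levi-Civita connection
  of $\Lambda^-$, and \eqref{eq:F} gives the conclusion. In the
  converse, the $\Sigma^i$ are parallel along $\partial_t$, so
  $A^i(\partial_t)=0$.
\end{proof}

\subsubsection*{The complex hyperbolic plane}
For any $X$ we have $d_XE^1=-E^2\wedge E^3$ and $\dot E^i=w_iE^i$, where
$(w_1,w_2,w_3)=(1,\frac12,\frac12)$. On the Heisenberg group one can
take $\theta^2$ and $\theta^3$ closed. Then
\begin{equation}\label{eq:model}
  A^1=\tfrac12E^1,\qquad A^2=E^2,\qquad A^3=E^3
\end{equation}
solves \eqref{eq:evol}, with $e^i=E^i$ and $g=g_0$.

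In general $d_XE^2$ and $d_XE^3$ are $\cO(x^{1/2})$, so the curvature
of any metric $g\sim g_0$ tends to that of this model. If $g$ is
Einstein, its scalar curvature is therefore $-6$. Since the model is
not conformally flat, such a metric is never selfdual for the opposite
orientation.

\section{The linearization at infinity}\label{sec:lin}

From now on $X$ and the coframe \eqref{eq:coframe} are real analytic.
Put $\rho=\sqrt x$, and write $A^i=\sum_j a_{ij}E^j$, or briefly
$A=aE$. Let
$$ a_0=\diag(\tfrac12,1,1),\qquad D=\diag(1,\tfrac12,\tfrac12),\qquad
   P=\diag(1,0,0). $$
Then \eqref{eq:model} reads $a=a_0$, and
$$ e=bE,\qquad b=2(\dot a+aD). $$

We record a triple of 2-forms on $X$ by its matrix in the basis
$(E^2\wedge E^3,E^3\wedge E^1,E^1\wedge E^2)$. The triple $(A^2\wedge
A^3,A^3\wedge A^1,A^1\wedge A^2)$ then corresponds to the cofactor
matrix $\cof a$. In $d_XA$, the terms $a_{i1}d_XE^1$ give $-aP$. All
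the other terms carry a factor $\rho$, because $\theta^1=\rho^2E^1$,
$\theta^2=\rho E^2$ and $\theta^3=\rho E^3$. So \eqref{eq:evol} is the
equation
\begin{equation}\label{eq:matrix}
  2\cof(\dot a+aD)=\cof a-aP+\rho La ,
\end{equation}
where $L=L_0+\rho L_1$, and $L_0$, $L_1$ are linear first order
operators on $X$ with analytic coefficients.

For $a=a_0$, $\dot a=0$ and $\rho=0$, both sides equal $\frac12I$. The
differential of $2\cof$ at $a_0D=\frac12I$ is the invertible map
$m\mapsto(\tr m)I-m^T$. By the implicit function theorem, near these
values \eqref{eq:matrix} is equivalent to
\begin{equation}\label{eq:Phi}
  \dot a=\Phi(a,\rho La),
\end{equation}
where $\Phi$ is an analytic function of two matrices and
$\Phi(a_0,0)=0$. Let $N$ be the derivative of $\Phi$ at $(a_0,0)$ with
respect to $a$.

\begin{lemm}\label{lem:N}
  The map $N$ is diagonalizable, with eigenvalues $0$, $\frac12$ and $1$.
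\end{lemm}
\begin{proof}
  Differentiate \eqref{eq:matrix} at $a_0$ in the direction $u$,
  without the last term. The matrix $m=Nu+uD$ satisfies
  $$ (\tr m)I-m^T=\begin{pmatrix}
    u_{22}+u_{33}-u_{11} & -u_{21} & -u_{31}\\
    -u_{12}-u_{21} & u_{11}+\frac12u_{33} & -\frac12u_{32}\\
    -u_{13}-u_{31} & -\frac12u_{23} & u_{11}+\frac12u_{22}
  \end{pmatrix}. $$
  With $q=\frac12u_{11}-\frac14(u_{22}+u_{33})$, the solution is
  $$ Nu=\begin{pmatrix}
    q & \frac12u_{12}+u_{21} & \frac12u_{13}+u_{31}\\
    0 & -q & 0\\
    0 & 0 & -q
  \end{pmatrix}. $$
  Thus $N^2=N$ on diagonal matrices, and $N^2=\frac12N$ on matrices
  with zero diagonal.
\end{proof}

\section{The construction of the metric}\label{sec:constr}

\begin{lemm}\label{lem:series}
  Equation \eqref{eq:Phi} has a unique formal solution
  $a=a_0+\sum_{k\geq1}\rho^ka_k$ whose coefficients $a_k$ are
  functions on $X$. Near each point of $X$, it converges to a real
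  analytic function.
\end{lemm}
\begin{proof}
  Write $\Phi(a_0+u,z)=Nu-\frac12G(u,z)$, so that
  $G(u,z)=O(|u|^2+|z|)$. Since $\partial_t=-\frac12\rho\partial_\rho$,
  the equation for $u=a-a_0$ is
  \begin{equation}\label{eq:fuchs}
    (\rho\partial_\rho+2N)u=G\big(u,\rho L(a_0+u)\big).
  \end{equation}
  On the right, the coefficient of $\rho^k$ involves only
  $a_0,\dots,a_{k-1}$. On the left it is $(k+2N)a_k$, and $k+2N$ is
  invertible by Lemma~\ref{lem:N}. So the $a_k$ exist, are unique, and
  are analytic.

  For convergence, take analytic coordinates $y$ centered at a point
  of $X$, and put $u=\rho(a_1+v)$ with $v=\sum_{k\geq1}\rho^kv_k(y)$.
  The right side of \eqref{eq:fuchs} becomes
  $\rho(1+2N)a_1+\rho^2K(\rho,y,v,\partial_yv)$, with $K$ analytic
  near the origin. Hence
  $$ v_k=(k+1+2N)^{-1}\big[K(\rho,y,v,\partial_yv)\big]_{k-1}, $$
  where $[\,\cdot\,]_{k-1}$ is the coefficient of $\rho^{k-1}$. The
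  entries of $(k+1+2N)^{-1}$ are bounded by $C/k$. Let $\hat K$ be the
  sum of the nine components of $K$, after all their Taylor
  coefficients have been replaced by their absolute values. By the
  Cauchy--Kovalevskaya theorem, the nonsingular problem
  $$ \partial_\rho\hat v_{ij}=C\hat K(\rho,y,\hat v,\partial_y\hat v),
     \qquad \hat v|_{\rho=0}=0 $$
  has an analytic solution. Its coefficients obey $(\hat
  v_k)_{ij}=\frac Ck[\hat K(\rho,y,\hat v,\partial_y\hat v)]_{k-1}$.
  By induction on $k$, the Taylor series of $\hat v$ majorizes that of
  $v$, which therefore converges.
\end{proof}

For this solution, $b=2(\dot a+aD)$ is analytic in $(\rho,y)$ and
equals $I$ at $\rho=0$. By Lemma~\ref{lem:evol},
$$ g=dt^2+\sum h_{ij}E^iE^j,\qquad h=b^Tb, $$
is a selfdual Einstein metric, and $g\sim g_0$.

These local metrics patch together. Two coframes \eqref{eq:coframe}
differ by a rotation $\theta^2+i\theta^3\mapsto
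e^{i\psi}(\theta^2+i\theta^3)$, where $\psi$ is a function on $X$. The
gauge transformation
\begin{equation}\label{eq:gauge}
  A^1\mapsto A^1-d\psi,\qquad A^2+iA^3\mapsto e^{i\psi}(A^2+iA^3)
\end{equation}
preserves \eqref{eq:evol} and the metric. As $d\psi$ has components
$O(\rho)$, it takes the series for the first coframe to a series with
leading term $a_0$ for the second. By uniqueness, this is the series
of Lemma~\ref{lem:series}.

It remains to pass from $\rho$ to $x$. Equation \eqref{eq:evol} is
invariant under $\rho\mapsto-\rho$, which changes the signs of $E^2$
and $E^3$. Composing with \eqref{eq:gauge} for $\psi=\pi$, and using
uniqueness again, we get $a(-\rho)=Qa(\rho)Q$ with $Q=\diag(1,-1,-1)$.
The same relation holds for $b$ and $h$. So $h_{12}$ and $h_{13}$ are
odd in $\rho$, while $h_{11}$, $h_{22}$, $h_{23}$, $h_{33}$ are even.
Thus $g$ has the form \eqref{eq:g}, with
$$ \gamma_x=\frac{h_{11}-1}{\rho^2}\,\eta^2
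   +2\sum_{j\geq2}\frac{h_{1j}}{\rho}\,\eta\,\theta^j
   +\sum_{i,j\geq2}h_{ij}\,\theta^i\theta^j $$
analytic in $(x,y)$. This proves the existence part of
Theorem~\ref{th:main}.

Corollary~\ref{cor:22} follows. The metric \eqref{eq:g} and its volume
form are meromorphic in $x$, so the equations $\Ric=-\frac32g$ and
$W^-=0$ persist for $x<0$, where $\eta^2+x\gamma_x$ has signature
$(1,2)$.

\section{Geodesic coordinates}\label{sec:geod}

We turn to uniqueness. In the definition of $\sim$ we may assume
$0<\delta<\frac12$. Let $(E_j)$ be the frame of $X$ dual to $(E^j)$.
Each $E_j$ is $\rho$ or $\rho^2$ times a fixed vector field of $X$.

\begin{lemm}\label{lem:geod}
  Let $g'\sim g_0$. There is a diffeomorphism $\Psi$ between punctured
  neighborhoods of $X$, extending continuously by the identity of $X$,
  such that locally
  $$ \Psi^*g'=dt^2+\sum(e'^i)^2,\qquad e'=b'E,\qquad b'=I+\cO(x^\delta), $$
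  with the $e'^i$ parallel along $\partial_t$.
\end{lemm}
\begin{proof}
  We first find $f=\cO(x^\delta)$ such that $|d(t+f)|_{g'}=1$. In
  coordinates $y$ on $X$, put $p=\partial_yf$. The components of
  $d(t+f)$ are $1+\dot f$ and the $E_jf=O(\rho|p|)$. Solving the
  quadratic equation for $\dot f$ gives $\dot f=\cH(t,y,p)$, where for
  bounded $p$ the function $\cH$ and all its derivatives are
  $O(x^\delta)$. The characteristic system
  $$ \frac{dy}{dt}=-\cH_p,\qquad \frac{dp}{dt}=\cH_y,\qquad
     \frac{df}{dt}=\cH-p\cdot\cH_p $$
  has an exponentially decaying right side, so it can be integrated
  from $t=+\infty$. It has a unique solution with limit $(y_0,0,0)$,
  which differs from this limit by $\cO(x^\delta)$ as a function of
  $(t,y_0)$. For large $t$ the map $y_0\mapsto y$ is invertible. The
  form $df-p\cdot dy$ in the variables $y_0$ is independent of $t$ and
  tends to zero, so it vanishes. This yields $f$. Any solution
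  $\cO(x^\delta)$ arises in this way, so the local solutions patch.

  The gradient of $t'=t+f$ is $\partial_t$ plus a combination of
  $\partial_t$ and the $E_j$ with coefficients $\cO(x^\delta)$. Its
  integral curves, parametrized by $t'$, satisfy $dy/dt'=\cO(\rho
  x^\delta)$, so exactly one of them tends to each point $y$ of $X$.
  Let $\Psi(y,t)$ be the point of that curve where $t'$ takes the
  value $t$. Then $\Psi^*g'=dt^2+g'_t$, with $g'_t$ a metric on $X$,
  and
  $$ \Psi(y,t)=\big(y+\cO(\rho x^\delta),\ t+\cO(x^\delta)\big). $$
  On the slices $t=\text{const}$, it follows that
  $\Psi^*\theta^j-\theta^j$ is $\cO(\rho x^\delta)$ in the basis
  $(\theta^k)$. Hence $\Psi^*E^j-E^j$ and $\Psi^*dt$ are
  $\cO(x^\delta)$ in the basis $(E^k)$, and
  $g'_t=\sum(E^j)^2+\cO(x^\delta)$.

  The Gram--Schmidt process now gives an orthonormal coframe
  $(I+\cO(x^\delta))E$ of $g'_t$. Its connection matrix in the
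  direction $\partial_t$ is $\cO(x^\delta)$, because it vanishes for
  the coframe $E$ and the metric $g_0$. Integrating it from
  $t=+\infty$, we find a rotation $I+\cO(x^\delta)$ which makes the
  coframe parallel along $\partial_t$.
\end{proof}

Now let $g'\sim g_0$ be selfdual and Einstein, and replace it by
$\Psi^*g'$. We must show that $g'=g$ near $X$.

\begin{lemm}\label{lem:flat}
  We have $b-b'=\cO(x^\mu)$ for every $\mu$.
\end{lemm}
\begin{proof}
  The scalar curvature of $g'$ is $-6$, so by Lemma~\ref{lem:evol} its
  connection $A'=a'E$ solves \eqref{eq:evol}, and $2\dot A'=b'E$. The
  coefficient of $\theta^j$ in the last equation is
  $\partial_t(e^{w_jt}a'_{ij})=\frac12e^{w_jt}b'_{ij}$. Integrating,
  and using $\delta<w_j$, we get $a'=a_0+\cO(x^\delta)$. So $a'$
  solves \eqref{eq:Phi} for large $t$.

  Suppose that $v=a-a'$ is $\cO(x^\mu)$, as is the case for
  $\mu=\delta$. Subtracting the two equations \eqref{eq:Phi} gives
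  $\dot v-Nv=r$ with $r=\cO(x^{\mu+\delta})$. By Lemma~\ref{lem:N},
  $e^{-\sigma N}$ is bounded for $\sigma\geq0$. Since $v$ tends to
  zero,
  $$ v(t)=-\int_0^\infty e^{-\sigma N}r(t+\sigma)\,d\sigma
     =\cO(x^{\mu+\delta}). $$
  The lemma follows by iteration.
\end{proof}

\begin{rema}
  If the components of $g'$ are analytic in $(\rho,y)$ up to $\rho=0$,
  the proof is already complete. Indeed, after division by $\rho$, the
  equations solved in Lemma~\ref{lem:geod} are then nonsingular
  analytic equations in the variable $\rho$. So $\Psi$ and $b'$ are
  analytic in $(\rho,y)$, and Lemma~\ref{lem:flat} gives $b'=b$.
\end{rema}

\section{Unique continuation}\label{sec:uc}

We work over a relatively compact neighborhood of a point $y_0\in X$,
for large $t$. Norms, $\nabla$ and $\Delta=\operatorname{div}\nabla$
refer to $g$, and act on lists of functions entry by entry.

The coframe $(e^0=dt,e^1,e^2,e^3)$ of $g$ is parallel along
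$\partial_t$, so its Levi-Civita connection forms $\omega^I_J$ have no
$dt$ component. Let $Y$ be the list of the coefficients of the $e^i$
and the $\omega^I_J$ in the basis $(E^j)$, and put
$Z=(Y,E_1Y,E_2Y,E_3Y)$. Let $R$ be the list of the components of the
curvature tensor in the coframe $(e^I)$. Define $Z'$ and $R'$ in the
same way for $g'$. All these functions are $\cO(1)$, and by
Lemma~\ref{lem:flat} the differences
$$ U=Z-Z',\qquad V=R-R' $$
are $\cO(x^\mu)$ for every $\mu$.

\begin{lemm}\label{lem:system}
  We have $|\dot U|+|\Delta V|\leq C(|U|+|V|+|\nabla V|)$.
\end{lemm}
\begin{proof}
  Contracting Cartan's structure equations with $\partial_t$ gives
  $$ \dot e^i=\omega^i_0,\qquad
     \dot\omega^I_J=\sum_k R^I{}_{J0k}\,e^k . $$
  Since $\dot E^j=w_jE^j$ and $[\partial_t,E_j]=-w_jE_j$, it follows
  that $\dot Z$ is a universal polynomial in $Z$, $R$ and the $E_jR$.

  For an Einstein metric, the Bianchi identities imply that the rough
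  Laplacian of the curvature tensor is a quadratic expression in that
  tensor. Written in the coframe $(e^I)$, this says that $\Delta R$ is
  a universal smooth function of $Z$, $R$, $\dot R$ and the $E_jR$.
  Moreover, as an operator in $\partial_t$ and the $E_j$, the
  Laplacian has coefficients which are universal smooth functions of
  $Z$, so $|(\Delta_g-\Delta_{g'})R'|\leq C|U|$. It remains to
  subtract the equations for $g'$ from those for $g$.
\end{proof}

Choose a smooth function $0\leq\chi\leq1$ on $X$, with $\chi(y_0)>0$
and with compact support in our neighborhood. Where $\chi>0$, put
$$ \phi=t+2\log\chi,\qquad \Omega_T=\{\phi>T\}. $$
On $\Omega_T$ we have $t>T$ and $\rho/\chi=e^{-\phi/2}<e^{-T/2}$. The
covariant derivatives of $\chi$ are $O(\rho)$, so those of $\log\chi$
are $O(e^{-T/2})$ on $\Omega_T$. Also $\nabla^2t=\sum
w_j(E^j)^2+\cO(\rho)$, with $w_j\geq\frac12$. Fix
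$\epsilon=\frac1{100}$. We can therefore choose $T$ so that, on
$\Omega_T$,
\begin{equation}\label{eq:convex}
  \big||\nabla\phi|^2-1\big|\leq\epsilon,\qquad
  \nabla^2\phi\geq\tfrac12(g-d\phi^2)-\epsilon g,\qquad \Delta t\geq0,
\end{equation}
and $\Delta\phi$, $\Delta^2\phi$ are bounded. The next lemma is a
Carleman estimate of the type used in \cite{Maz91}, proved by the
usual commutator method. The norm is that of $L^2(\Omega_T)$.

\begin{lemm}\label{lem:carleman}
  For all large $\tau$ and all $f\in C_c^\infty(\Omega_T)$,
  $$ \tau\|e^{\tau\phi}f\|\leq\|e^{\tau\phi}\dot f\|,\qquad
     \tau^3\|e^{\tau\phi}f\|^2+\tau\|e^{\tau\phi}\nabla f\|^2
     \leq C\|e^{\tau\phi}\Delta f\|^2 . $$
\end{lemm}
\begin{proof}
  Put $v=e^{\tau\phi}f$. Since $\dot\phi=1$ and
  $\operatorname{div}\partial_t=\Delta t$,
  $$ -\int v\,e^{\tau\phi}\dot f=\int v(\tau v-\dot v)
     =\int\big(\tau+\tfrac12\Delta t\big)v^2\geq\tau\|v\|^2, $$
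  which gives the first inequality.

  Next, $e^{\tau\phi}\Delta f=Sv+Bv$, where
  $$ Sv=\Delta v+\tau^2|\nabla\phi|^2v,\qquad
     Bv=-2\tau\langle\nabla\phi,\nabla v\rangle-\tau(\Delta\phi)v . $$
  Integration by parts gives
  $$ 2\int Sv\,Bv=\int 4\tau\nabla^2\phi(\nabla v,\nabla v)
     +4\tau^3\nabla^2\phi(\nabla\phi,\nabla\phi)v^2
     -\tau(\Delta^2\phi)v^2 . $$
  By \eqref{eq:convex},
  $$ 4\nabla^2\phi(\nabla v,\nabla v)\geq|\nabla v|^2
     -2\langle\nabla\phi,\nabla v\rangle^2,\qquad
     \nabla^2\phi(\nabla\phi,\nabla\phi)\geq-2\epsilon . $$
  Also $\|Bv\|^2\geq2\tau^2\|\langle\nabla\phi,\nabla
  v\rangle\|^2-C\tau^2\|v\|^2$. Set $\mathcal E=\|Sv\|^2+\tau\|\nabla
  v\|^2$. For $\tau\geq1$ we obtain
  $$ \|e^{\tau\phi}\Delta f\|^2\geq
     \mathcal E-(8\epsilon\tau^3+C\tau^2)\|v\|^2 . $$
  On the other hand,
  $$ (1-\epsilon)\tau^3\|v\|^2\leq\tau^3\int|\nabla\phi|^2v^2
     =\tau\|\nabla v\|^2+\tau\int v\,Sv
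     \leq\mathcal E+\tfrac14\tau^2\|v\|^2, $$
  so $\tau^3\|v\|^2\leq2\mathcal E$. Hence $\|e^{\tau\phi}\Delta
  f\|^2\geq\frac12\mathcal E$ for large $\tau$. Since
  $e^{\tau\phi}\nabla f=\nabla v-\tau v\nabla\phi$, the second
  inequality follows.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Let $\kappa$ be
a smooth function of $\phi$, equal to $0$ for $\phi\leq T+1$ and to
$1$ for $\phi\geq T+2$. The sets $\{\phi\geq T+1,\ t\leq t_1\}$ are
compact in $\Omega_T$. Moreover $\phi\leq t$, the volume grows at most
like $e^{2t}$, and $U$, $V$ and their derivatives decay faster than
any exponential. Cutting off at large $t$ and passing to the limit, we
may thus apply the first estimate of Lemma~\ref{lem:carleman} to
$\kappa U$ and the second to $\kappa V$. With
$\Theta=|U|^2+|V|^2+|\nabla V|^2$, Lemma~\ref{lem:system} then gives
$$ \tau\int_{\Omega_{T+2}}e^{2\tau\phi}\Theta
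   \leq C\int_{\Omega_{T+1}}e^{2\tau\phi}\Theta
   \leq C\int_{\Omega_{T+2}}e^{2\tau\phi}\Theta+C'e^{2\tau(T+2)}, $$
with $C$ and $C'$ independent of $\tau$. Therefore
$(\tau-C)\int_{\Omega_{T+2}}\Theta\leq C'$ for all large $\tau$, and
$\Theta=0$ on $\Omega_{T+2}$. In particular $b=b'$ there. As
$\Omega_{T+2}$ contains all the points with $x>0$ close enough to
$y_0$, and $y_0$ is arbitrary, $g'=g$ near $X$. \qed

\end{document}
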